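# A short proof of the uniform Kummer bound for elliptic curves over ℚ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lombardo and Tronto proved an explicit bound, uniform in the elliptic curve $E/\mathbb Q$ and the primitive point $\alpha\in E(\mathbb Q)$, for the failure of maximality of the Kummer extensions of $\alpha$. Their proof uses classifications of Galois images and computer calculations. We give a short proof that uses neither and yields smaller constants. Its only deep inputs are the classical theorems on rational isogenies and rational torsion.

## 1. Introduction

Let $E/\mathbb Q$ be an elliptic curve and let $G=\mathrm{Gal}(\mathbb Q(E_{\rm tors})/\mathbb Q)\subset \mathrm{GL}_2(\hat{\mathbb Z})$. "CM" means complex multiplication over $\overline{\mathbb Q}$. Call $\alpha\in E(\mathbb Q)$ *primitive* if its image in $E(\mathbb Q)/E(\mathbb Q)_{\rm tors}$ is divisible by no integer greater than $1$. For positive integers $N\mid M$, consider the integer
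$$r(M,N)=\frac{N^2}{[\mathbb Q(E[M],\tfrac1N\alpha):\mathbb Q(E[M])]}.$$

**Theorem 1.** *Put $e=2^{12}\,3^4\,5^3\,7^2\,11^2$ if $E$ does not have CM, and $e=12$ if it does.*

*(a) For every Galois submodule $A\subset E_{\rm tors}$, the group $H^1(G,A)$ is killed by $e$.*

*(b) Let $\alpha\in E(\mathbb Q)$ be primitive. Then $E$ has a Galois-stable cyclic subgroup, of some order $n\ge1$, such that $r(M,N)$ divides $e^2n$ for all $N\mid M$. In particular $r(M,N)$ divides*
$$B=\begin{cases}2^{28}\,3^{10}\,5^8\,7^5\,11^5\cdot13\cdot17\cdot37&\text{without CM,}\\ 2^6\,3^5\cdot7\cdot11\cdot19\cdot43\cdot67\cdot163&\text{with CM.}\end{cases}$$

### Previous results

Lombardo and Tronto first proved that a uniform bound exists, without an effective constant [LT1]. The explicit bound is the final theorem of [LT2] (Theorem 6.5 in the June 2021 arXiv version, whose numbering we use). Their constant is $3^8\,7^2B$ without CM and $2B$ with CM. They note that work of Rouse, Sutherland and Zureick-Brown lowers the first to $3^4\,7^2B$. Their cohomological bounds (Theorem 4.8 and Proposition 4.10) are $3^4\cdot7\cdot e$ without CM and $12$ with CM. Theorem 1 implies all of these statements. Cerchia and Rouse [CR] treat one prime at a time. I know of no proof of an explicit bound uniform in $E,\alpha,M,N$ other than that of [LT2].

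That proof relies on:

- the classification of $2$-adic images [RZB], followed by computer calculations on the resulting groups;
- results on mod-$\ell$ images [Z], and the rational points of the Cartan modular curves of level $13$ [BDMTV];
- the determination of $\ell$-adic images in the presence of an isogeny [Gr, GRSS];
- the description of CM images [BC, L];
- a separate group-theoretic appendix for $\ell=3$.

### What is new

We use none of these ingredients, and no result of [LT1] or [LT2]. Two elementary arguments do most of the work.

1. **Entanglement is handled by Sylow theory** (§2). If a scalar $\lambda$ lies in the $\ell$-adic image, then $4(\lambda^2-1)$ kills the $\ell$-primary $H^1$ of the whole adelic group. Nothing need be known about the images at other primes.
2. **Scalars come from one linear equation** (§3). A matrix of trace zero has scalar square. We find such matrices in the $\ell$-adic image by a single computation that works for every $\ell$, including $\ell=2$.

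The intermediate results of [LT2] on the $\ell$-adic image (the sharper exponents in Theorems 3.16 and 4.4, and the algebra in Theorem 5.8) are bypassed, not reproved.

### Inputs and notation

Besides textbook facts, we use the following for elliptic curves over $\mathbb Q$.

**(I)** If $E$ has a Galois-stable cyclic subgroup of order $n$, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. The values $19,27,43,67,163$ occur only for CM curves. This is due to Mazur, Kenku and others [M2, K]; see also [CL].

**(T)** $E(\mathbb Q)$ has no point of prime order $\ell\ge11$ [M1].

**(F)** For odd $\ell$, any Frobenius lift in a decomposition group at $2$ acts on $T_\ell E$ with determinant $2$ and trace $a\in\mathbb Z$, where $|a|\le3$. For potentially good reduction, $|a|\le2\sqrt2$ by [ST, Theorem 3]. Otherwise $E/\mathbb Q_2$ is a twist of a Tate curve by a character of order at most $2$, and $a=\pm3$.

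We write $G_\ell$ for the image of $G$ in $\mathrm{GL}_2(\mathbb Z_\ell)$ and $v$ for the $\ell$-adic valuation. Scalars are identified with scalar matrices. By the Weil pairing, $\det$ is the cyclotomic character, so $\det G=\hat{\mathbb Z}^\times$. Complex conjugation $c\in G$ has trace $0$ and determinant $-1$.

Cohomology is continuous. Every $1$-cocycle $\xi$ satisfies
$$\xi(zx)-\xi(xz)=(z-1)\xi(x)-(x-1)\xi(z).\tag{1}$$
This gives *Sah's lemma*: if $z$ is central, then $z-1$ kills $H^1$.

Cohomology commutes with direct limits and direct sums. In proving (a) we may therefore fix a prime $\ell$ and assume that $A$ is a finite submodule of $E[\ell^\infty]$. Restriction from $H^1(G,A)$ to a Sylow pro-$\ell$ subgroup of $G$ is then injective.

## 2. Sah's lemma for an ℓ-adic scalar

A scalar in $G_\ell$ need not lift to a central element of $G$. We show that it has a lift whose square almost centralises a Sylow subgroup.

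**Lemma 2.** *Let $\Pi$ be a Sylow pro-$\ell$ subgroup of $G$, with image $\Pi_p$ in $G_p$ for each prime $p$.*

*(i) Every $y\in G_\ell$ normalising $\Pi_\ell$ has a lift $g\in G$ normalising $\Pi$.*

*(ii) If $g\in G$ normalises $\Pi$ and $x\in\Pi$, then $g^2$ and $x^2$ commute in $G_p$ for every $p\ne\ell$.*

*Proof.* (i) This is the Frattini argument. Let $J=\ker(G\to G_\ell)$ and let $g_0$ lift $y$. Both $\Pi$ and $g_0\Pi g_0^{-1}$ are Sylow subgroups of $J\Pi$. Hence $g_0\Pi g_0^{-1}=j\Pi j^{-1}$ for some $j\in J$. Take $g=j^{-1}g_0$.

(ii) The group $\Pi_p$ injects into $\mathrm{GL}_2(\mathbb F_p)$, so it is a finite $\ell$-group. Such groups are monomial [S, §8.5]. Thus, in a suitable basis of $\overline{\mathbb Q}_p^{\,2}$, each element of $\Pi_p$ is diagonal or antidiagonal, and all squares in $\Pi_p$ are diagonal.

If these squares are all scalar, there is nothing to prove. Otherwise the two axes are their only common eigenlines. Conjugation by $g$ permutes the squares, so $g$ permutes the axes and $g^2$ is diagonal. ∎

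**Proposition 3.** *Suppose that $y\in G_\ell$ normalises a Sylow pro-$\ell$ subgroup of $G_\ell$ and that $y^2=\lambda$ is a scalar. Then $4(\lambda-1)$ kills $H^1(G,A)$.*

*Proof.* The given Sylow subgroup is the image of a Sylow subgroup $\Pi$ of $G$. Lift $y$ to $g$ as in Lemma 2(i), and put $z=g^2$. Then $z$ acts on $A$ as $\lambda$. It commutes with every square in $\Pi$: at $\ell$ because it is scalar there, and elsewhere by Lemma 2(ii).

Let $\xi:G\to A$ be a cocycle. By (1), $\eta(x)=\xi(zx)-\xi(xz)$ is a cocycle cohomologous to $(\lambda-1)\xi$. It vanishes on the squares in $\Pi$, hence on the closed normal subgroup $\Phi$ of $\Pi$ that they generate. So $\eta|_\Pi$ is a cocycle of $\Pi/\Phi$ with values in $A^\Phi$. It suffices to show that $4$ kills its class.

For odd $\ell$ we have $\Phi=\Pi$, and we are done.

Let $\ell=2$. Then $\Pi/\Phi$ is abelian and killed by $2$. Replacing $c$ by a conjugate, we may assume $c\in\Pi$. By Sah's lemma for $\Pi/\Phi$, the cocycle $2\eta$ is cohomologous to $\eta'=(1+c)\eta$. The latter takes values in the submodule $(1+c)A^\Phi$, which is cyclic because $1+c$ has rank one. So each $x\in\Pi$ acts on this submodule as an odd integer $a_x$.

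If some $a_x\equiv3\pmod4$, then $2\eta'$ is a coboundary by Sah's lemma. Otherwise $0=\eta'(x^2)=(1+a_x)\eta'(x)$ gives $2\eta'=0$. In both cases $4\eta$ is a coboundary on $\Pi$. ∎

## 3. Producing scalars

The idea of obtaining scalars from complex conjugation and a bound on isogenies appears, for odd $\ell$, in [LT2, Appendix A]. There it is carried out by induction on the level. We give a direct construction.

Put $q=\ell^2$ for $\ell=2,3$, and $q=\ell$ for $\ell\ge5$. Call $w\in\mathrm{GL}_2(\mathbb Z_\ell)$ *small* if $\operatorname{tr}w\equiv2$ and $\det w\equiv1\pmod q$. Such a $w$ is unipotent modulo $\ell$, so $w^t$ is defined for $t\in\mathbb Z_\ell$. Up to scalars, these powers fill out a line.

**Lemma 4.** *If $w$ is small, there is a valuation-preserving bijection $t\mapsto\tau$ of $\mathbb Z_\ell$ such that $w^t\in\mathbb Z_\ell^\times\cdot(1+\tau(w-1))$.*

*Proof.* Let $R$ be the quotient of $\mathbb Z_\ell[s]$ by the characteristic polynomial of $w-1$. Then $s^2\in qR$. By the choice of $q$, this gives $s^j/j\in\ell R$ for all $j\ge2$. Hence
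$$\log(1+\tau s)\in\tau(s+\ell R)\qquad(\tau\in\mathbb Z_\ell).$$

The elements $1+\tau s$ form a system of representatives for $R^\times/\mathbb Z_\ell^\times$. Taking the coefficient of $s$ in the logarithm defines a continuous homomorphism $R^\times/\mathbb Z_\ell^\times\to\mathbb Z_\ell$. It sends $1+\tau s$ to an element of valuation $v(\tau)$. So it is injective and sends $1+s$ to a unit, and is therefore an isomorphism. Thus $(1+s)^t$ runs once through the classes of the $1+\tau s$, with $v(\tau)=v(t)$. Now substitute $s=w-1$. ∎

For $g\in G_\ell$, put $\Delta(g)=\operatorname{tr}(cgcg^{-1})-2$.

**Proposition 5.** *Let $P$ be a closed normal subgroup of $G_\ell$ consisting of small elements. Let $k$ be a positive integer divisible in $\mathbb Z_\ell$ by $\Delta(g)$ for some $g\in G_\ell$. Then for every $x\in P$ there is $y\in G_\ell$ with $y^2=(\det x)^{2k}$.*

*Proof.* By Cayley–Hamilton, it suffices to find $y$ with trace $0$ and determinant $-(\det x)^{2k}$.

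Put $f(X)=\operatorname{tr}(cX)$, so that $f(1)=0$. All $2\times2$ matrices $X,Y$ satisfy
$$X+cXc=\operatorname{tr}X+f(X)\,c,\tag{2}$$
$$f(XY)+f(YX)=\operatorname{tr}(X)f(Y)+\operatorname{tr}(Y)f(X),\tag{3}$$
$$f(XYX)=\operatorname{tr}(XY)f(X)+\det(X)f(Y).\tag{4}$$
Identity (2) is clear in an eigenbasis of $c$. Identity (3) is the polarisation of $f(X^2)=\operatorname{tr}(X)f(X)$. For (4), write $X^*=\operatorname{tr}X-X$ for the adjugate, multiply $XY+Y^*X^*=\operatorname{tr}(XY)$ on the right by $X$, and apply $f$.

If $f(x)=0$, take $y=cx^{2k}$. This has trace $0$ because $x^{2k}$ is a linear combination of $1$ and $x$. Assume from now on that $f(x)\ne0$.

*Step 1: choose a commutator.* Let $x_1=gxg^{-1}$ and $x_2=gcxcg^{-1}$. Conjugating (2) by $g$ and applying $f$ gives
$$f(x_1)+f(x_2)-2f(x)=\Delta(g)f(x).$$
Since $x^{-1}=x^*/\det x$, identity (3) gives
$$f(x_ix^{-1})+f(x^{-1}x_i)=\frac{\operatorname{tr}x}{\det x}\,\bigl(f(x_i)-f(x)\bigr).$$
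Here $\operatorname{tr}x/\det x\in2\mathbb Z_\ell^\times$. So the values of $f$ at the four commutators $x_ix^{-1}$, $x^{-1}x_i$ sum to a unit times $2\Delta(g)f(x)$. One of these commutators, say $u$, therefore satisfies
$$u\in P,\qquad \det u=1,\qquad f(u)\mid 2kf(x).$$

*Step 2: solve a linear equation.* Put $h=x^k$. Lemma 4 gives $f(h)\in kf(x)\mathbb Z_\ell$, so $f(u)\mid2f(h)$. By (4),
$$f\bigl(h(1+\tau(u-1))h\bigr)=\operatorname{tr}(h)f(h)+\tau\Bigl[\det(h)f(u)+\bigl(\operatorname{tr}(hu)-\operatorname{tr}h\bigr)f(h)\Bigr].$$
Both $h$ and $hu$ are small, so $\operatorname{tr}h\in2\mathbb Z_\ell$ and $\operatorname{tr}(hu)-\operatorname{tr}h\in2\ell\mathbb Z_\ell$. Hence the constant term is a multiple of $f(u)$, and the bracket is a unit times $f(u)$. The expression therefore vanishes for some $\tau\in\mathbb Z_\ell$.

By Lemma 4, $f(hu^th)=0$ for some $t\in\mathbb Z_\ell$. Take $y=c\,hu^th$. ∎

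**Lemma 6.** *Let $m\ge0$. Suppose that no curve $\mathbb Q$-isogenous to $E$ has a Galois-stable cyclic subgroup of order $\ell^{m+1}$. Then $\Delta(g)\mid4\ell^m$ for some $g\in G_\ell$.*

*Proof.* In an eigenbasis of $c$ over $\mathbb Q_\ell$, write $g=\begin{pmatrix}a&b\\b'&d\end{pmatrix}$. Then $\Delta(g)=4bb'/\det g$.

Suppose that the conclusion fails, so that $bb'\in I:=\ell^{m+1}\mathbb Z_\ell$ for all $g\in G_\ell$. Then $a+d\in\mathbb Z_\ell$ and $ad=\det g+bb'\in\mathbb Z_\ell^\times$, so $a$ and $d$ are units.

We claim that, after rescaling one basis vector, $b\in\mathbb Z_\ell$ and $b'\in I$ for all $g$. If $b$ is always $0$, this follows from compactness. Otherwise rescale so that $b$ is always integral and is a unit for some element $g_0$, whose entries we mark with a subscript $0$. Whenever $b$ is a unit we have $b'\in I$; in particular $b_0'\in I$. If $b$ is not a unit, the upper right entry $ab_0+bd_0$ of $gg_0$ is a unit. So its lower left entry $b'a_0+db_0'$ lies in $I$, and again $b'\in I$.

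Thus $G_\ell$ preserves a lattice on which it is upper triangular modulo $\ell^{m+1}$. Every stable lattice is isomorphic to the Tate module of a $\mathbb Q$-isogenous curve. This contradicts the hypothesis. ∎

## 4. Proof of Theorem 1(a) without CM

Suppose first that $\ell\ge5$ and that the image of $G_\ell$ modulo $\ell$ has two distinct subgroups of order $\ell$. In a suitable basis these are the upper and lower unitriangular groups, which generate $\mathrm{SL}_2(\mathbb F_\ell)$. The image is then all of $\mathrm{GL}_2(\mathbb F_\ell)$. Choose $h\in G_\ell$ with $h\equiv2\pmod\ell$. Then $y=\lim_i h^{\ell^i}\in G_\ell$ is a scalar, the Teichmüller lift of $2$. Since $y^2\equiv4\not\equiv1\pmod\ell$, Proposition 3 gives $H^1(G,A)=0$.

For $\ell\ge5$ we may therefore assume that $G_\ell$ has a normal Sylow pro-$\ell$ subgroup $P$. Its elements are unipotent modulo $\ell$, hence small, and $\det P=1+\ell\mathbb Z_\ell$.

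### The primes ℓ ≤ 11

For $\ell=5,7,11$, choose $x\in P$ with $\det x=1+\ell$.

For $\ell=2,3$, use instead the closed normal subgroup
$$P=\{w\in G_\ell:\ w\equiv1\ (\mathrm{mod}\ \ell),\ \ \det w\equiv1\ (\mathrm{mod}\ \ell^2)\}.$$
Its elements are small because $\operatorname{tr}w=1+\det w-\det(w-1)$. Choose $h\in G_\ell$ with $\det h=1+\ell$. Put $x=h^6$ for $\ell=2$ and $x=h^{48}$ for $\ell=3$. These exponents are the orders of $\mathrm{GL}_2(\mathbb F_\ell)$ and are divisible by $\ell$, so $x\in P$.

By (I), Lemma 6 applies with the values of $m$ below. Proposition 5, with $k=4\ell^m$, gives $y\in G_\ell$ with $y^2=\lambda:=(\det x)^{8\ell^m}$.

| $\ell$ | 2 | 3 | 5 | 7 | 11 |
|---|---|---|---|---|---|
| $m$ | 4 | 2 | 2 | 1 | 1 |
| $v(\det x-1)$ | 3 | 2 | 1 | 1 | 1 |
| $v(\lambda-1)=v(\det x-1)+v(8)+m$ | 10 | 4 | 3 | 2 | 2 |

For $\ell=2$, the element $y$ generates a pro-$2$ group, so it lies in a Sylow subgroup. By Proposition 3, $2^{12}$ kills $H^1(G,A)$.

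For odd $\ell$, apply Proposition 3 with the scalar $\lambda$ in place of $y$. Since $v(\lambda^2-1)=v(\lambda-1)$, the group $H^1(G,A)$ is killed by $3^4$, $5^3$, $7^2$ or $11^2$ respectively.

### The primes ℓ ≥ 13

We show that $H^1(G,W)=0$ for each composition factor $W$ of $E[\ell]$. This implies $H^1(G,A)=0$ by dévissage. The comparison of characters below follows Lawson and Wuthrich [LW], who treat $\mathrm{Gal}(\mathbb Q(E[\ell^i])/\mathbb Q)$. The use of (F) is in the spirit of [M2].

First, *no composition factor of $E[\ell]$ is a character $\chi$ with $\chi^2=1$.* Otherwise the twist by $\chi$ of $E$, or of an $\ell$-isogenous curve, would have a rational point of order $\ell$, contrary to (T).

Let $\Pi$ be a Sylow pro-$\ell$ subgroup of $G$. It maps onto $P$, and by Lemma 2(i) its normaliser $\mathcal N$ maps onto $G_\ell$. The normal pro-$\ell$ subgroup $P$ acts trivially on the simple module $W$. Hence a nonzero class in $H^1(G,W)$ would restrict to a nonzero continuous $\mathcal N$-equivariant homomorphism $\varphi:\Pi\to W$.

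Suppose that $\varphi$ is nonzero on $\Pi_0=\ker(\Pi\to P)$, so that $\varphi(\Pi_0)=W$. Every element of $\Pi_0$ is a square. By Lemma 2(ii), the squares in $\mathcal N$ therefore centralise $\Pi_0$. So $G$ acts on $W$ through a group killed by $2$. Such a group is abelian and diagonalisable over $\mathbb F_\ell$. Thus $W$ is a character with trivial square, which we have excluded.

So $\varphi$ factors through $P$. Filter $P$ by the subgroups $P_i=\{w\in P:w\equiv1 \bmod \ell^i\}$ for $i\ge0$. The map $w\mapsto(w-1)/\ell^i$ embeds $P_i/P_{i+1}$ equivariantly in $\mathrm{End}(E[\ell])$. (For $i=0$ this holds because $P$ is unitriangular modulo $\ell$ in some basis.) Hence $W$ is a composition factor of $\mathrm{End}(E[\ell])$. There are two cases.

*Case 1: $W=E[\ell]$.* The module $\mathrm{End}(E[\ell])$ is self-dual. It has dimension $4$ and a trivial factor, so it has at most one factor of dimension $2$. Thus $W$ is self-dual, and its determinant has trivial square. This is impossible because the determinant maps onto $\mathbb F_\ell^\times$.

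*Case 2: $E[\ell]$ has one-dimensional factors $W=\chi$ and $\psi$.* Then $\chi\in\{1,\chi/\psi,\psi/\chi\}$. Neither $\chi$ nor $\psi$ is trivial, so $\psi=\chi^2$. Let $\theta\in\mathbb F_\ell$ be the value of $\chi$ at a Frobenius lift at $2$. By (F), $\theta^3=2$ and $\theta+\theta^2=a$ for an integer $a$ with $|a|\le3$. Cubing the second equation gives
$$\ell\mid a^3-6a-6.$$
For $a=-3,\dots,3$ the right side is $-15,-2,-1,-6,-11,-10,3$. None of these has a prime factor $\ell\ge13$.

This proves (a) for curves without CM. ∎

## 5. Curves with CM

Let $E$ have CM by an order in the imaginary quadratic field $K$. Let $\varepsilon:\hat{\mathbb Z}^\times\to\{\pm1\}$ be the Dirichlet character of $K$, and put $\Lambda=\ker\varepsilon$. Since $\varepsilon(-1)=-1$, we have $\hat{\mathbb Z}^\times=\pm\Lambda$.

**Lemma 7.** *Every $\lambda\in\Lambda$ is the square of an element of $G$.*

*Proof.* Choose an endomorphism $\phi$ of $E_{\overline{\mathbb Q}}$ whose square is a negative integer. Its action on an invariant differential shows that $g\phi g^{-1}=\varepsilon(\det g)\phi$ for $g\in G$. Choose $y\in G$ with $\det y=-\lambda$. Then $\phi^{-1}y\phi=-y$ on each rational Tate module. So $\operatorname{tr}y=0$ and $y^2=\lambda$. ∎

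*Proof of Theorem 1(a) with CM.* Consider the three elements of $\hat{\mathbb Z}^\times$ with component $4$ at every odd prime and component $3$, $5$ or $15$ at $2$. Their product is a square, so one of them, say $\lambda$, lies in $\Lambda$. By Lemma 7, $\lambda$ is a central element of $G$. Since $\lambda-1$ divides $12$ in $\hat{\mathbb Z}$, Sah's lemma finishes the proof. ∎

Lemma 7 also restricts isogenies. Suppose that $E$ has a Galois-stable cyclic subgroup of order $n$. The action of $G$ on it shows that every $\lambda\in\Lambda$ is a square modulo $n$. So every unit modulo $n$ is plus or minus a square. Hence $n$ is divisible neither by $8$ nor by a prime congruent to $1$ modulo $4$. Together with (I), this gives
$$n\mid 2^2\,3^3\cdot7\cdot11\cdot19\cdot43\cdot67\cdot163.\tag{5}$$

## 6. Proof of Theorem 1(b)

This deduction is standard. We follow the argument given for one prime in [CR].

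Let $T=\varprojlim E[N]$, and for each $N$ choose $\beta_N$ with $N\beta_N=\alpha$. The Kummer homomorphism
$$\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q(E_{\rm tors}))\to T,\qquad\sigma\mapsto(\sigma\beta_N-\beta_N)_N,$$
does not depend on these choices. Its image $V$ is a closed $G$-stable subgroup. The same formula identifies $\mathrm{Gal}(\mathbb Q(E[M],\beta_N)/\mathbb Q(E[M]))$ with a subgroup of $E[N]$ containing the image of $V$. It therefore suffices to show that $[T:V]$ divides $e^2n$.

Suppose that $V\subset dT$ for a positive integer $d$. Then $\beta_d$ is defined over $\mathbb Q(E_{\rm tors})$, and $\sigma\mapsto\sigma\beta_d-\beta_d$ is a cocycle $G\to E[d]$. By (a), there is $Q\in E[d]$ with $e\beta_d-Q\in E(\mathbb Q)$. Multiplying by $d$ gives $e\alpha\in dE(\mathbb Q)$. Since $\alpha$ is primitive in the free abelian group $E(\mathbb Q)/E(\mathbb Q)_{\rm tors}$, it follows that $d\mid e$.

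Take the largest such $d$, and write $V=dV'$ with $V'\subset T$. Then $V'\not\subset\ell T$ for every prime $\ell$, so each quotient $T/(V'+NT)$ is cyclic. If such a quotient has order $n$, it is the quotient of $E[n]$ by a Galois-stable cyclic subgroup of order $n$. These orders are bounded by (I). So $T/V'$ is itself finite, of such an order $n$, and
$$[T:V]=d^2n\ \mid\ e^2n.$$

Without CM, (I) gives $n\mid2^4\,3^2\,5^2\cdot7\cdot11\cdot13\cdot17\cdot37$. With CM, we have (5). In both cases $e^2n$ divides $B$. ∎
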